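\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\TT}{\mathcal T}
\newcommand{\Hyp}{\mathbf H}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\ep}{\epsilon}
\newcommand{\dT}{d_{\TT}}
\newcommand{\Thin}{\operatorname{Thin}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\heading}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\restate}[2]{\par\medskip\noindent{\bf Theorem \ref{#1}.} {\it #2}\par\medskip}

\begin{document}

\title[The error term for product regions]{The sharp error term for product regions in Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
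Minsky showed that, where a system of curves has length at most $\ep$, the Teichm\"uller metric is a sup metric on a product up to an additive constant depending on the topology. We show that, with the natural normalization of the coordinates, the best constant is $\frac{\kappa}{2\pi^2}\,\ep\,(\log\frac1\ep-\log\log\frac1\ep)+O(\ep)$ for small $\ep$, where $\kappa\le2$ is explicit, and is comparable to $\ep$ for large $\ep$. All implied constants are absolute. The estimate also holds on surfaces of infinite type.
\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about the large-scale geometry of the Teichm\"uller metric rests on Minsky's product regions theorem \cite[Theorem 6.1]{Mi96}; see for example \cite{Ra,FM2,EMR}. It says that on the set where given curves are sufficiently short, the metric agrees with a sup metric up to an additive constant. That constant is not specified and depends on the topology of the surface. It comes from estimating extremal lengths up to bounded factors, so the proof does not make it small when the curves get shorter. In this paper we determine the constant.

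The results are as follows (the definitions are given in full in \S\ref{defs}). Let $S$ be a hyperbolic surface of finite type without boundary. Let $\gamma=\gamma_1,\dots,\gamma_k$ be some of the curves of a pants decomposition, and let $\Thin_\ep(S,\gamma)\subset\TT(S)$ be the set where they all have length at most $\ep$. Let $S_\gamma$ be the surface obtained by replacing each $\gamma_j$ with two punctures. The Fenchel--Nielsen coordinates give a homeomorphism
\[
\Pi:\TT(S)\to X_\gamma=\TT(S_\gamma)\times\Hyp^k,
\]
whose $j$-th coordinate in the upper half-plane $\Hyp$ is $s_j+i\pi/\ell_j$. Here $\ell_j$ is the length of $\gamma_j$ and $s_j$ is the twist, measured in full turns. We write $\dT$ for Teichm\"uller distance and $d_X$ for the sup metric on $X_\gamma$.

The topology enters through one number. For each new puncture $p$ of $S_\gamma$, let $\kappa_p=0$ if $p$ lies on a thrice-punctured sphere, $\kappa_p=\frac12$ if it lies on a once-punctured torus, and $\kappa_p=1$ otherwise. If $p_j^\pm$ are the punctures coming from $\gamma_j$, put
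\[
\kappa=\max_j\,(\kappa_{p_j^+}+\kappa_{p_j^-})\in\{0,\tfrac12,1,\tfrac32,2\}.
\]
Let $W$ be Lambert's function, defined for $x>0$ by $W(x)e^{W(x)}=x$.

\restate{main}{There is an absolute constant $C$ such that for all $S$, $\gamma$ and $\ep>0$, and all $\sigma,\sigma'\in\Thin_\ep(S,\gamma)$, the distance $D=d_X(\Pi\sigma,\Pi\sigma')$ satisfies
\[
D-C\ep\ \le\ \dT(\sigma,\sigma')\ \le\ D+\frac{\kappa}{2\pi^2}\,\ep\,W(1/\ep)\tanh D+C\ep .
\]}

Theorem \ref{sharp} shows that the upper bound is attained up to $O(\ep)$, for every $S$, $\gamma$, $\ep$ and $D$. Thus the best additive constant
\[
E(S,\gamma,\ep)=\sup_{\sigma,\sigma'\in\Thin_\ep(S,\gamma)}|\dT(\sigma,\sigma')-d_X(\Pi\sigma,\Pi\sigma')|
\]
is given, for $\ep\le1/e$ and uniformly in $S$ and $\gamma$, by
\[
E(S,\gamma,\ep)=\frac{\kappa}{2\pi^2}\,\ep\Big(\log\frac1\ep-\log\log\frac1\ep\Big)+O(\ep).
\]
For a nonseparating curve on a closed surface the coefficient is $1/\pi^2$. If $\ep\ge1/e$, or if $\kappa=0$ (that is, $\gamma$ is a pants decomposition), then $E(S,\gamma,\ep)$ lies between two absolute positive multiples of $\ep$.

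Minsky uses $1/\ell_j$ where we use $\pi/\ell_j$. This changes $d_X$ by at most $\log\pi$, and the best constant for his map tends to $\log\pi$ as $\ep\to0$. The order $\ep\log(1/\ep)$, on the other hand, cannot be improved by any choice of metrics on the factors. Both points are proved in \S\ref{remarks}.

\medskip

The closest earlier results with an error tending to zero are limit formulas along rays. Amano \cite{Am}, following work of Farb and Masur \cite{FM1}, computed the limiting distance between two Jenkins--Strebel rays as a maximum of the same form as $d_X$; see \cite{HLMQ} for more general rays. There the two limiting noded surfaces are fixed, whereas our estimate is uniform over all pairs of points, however far apart. Buser, Makover, Muetzel and Silhol \cite{BMMS} compared a pair of pants having a short boundary with a cusped one. We use a version of their theorem, as Jiang, Liu and Pan \cite{JLP} did in comparing bordered and punctured surfaces. Comparisons of $\dT$ with Fenchel--Nielsen coordinates up to multiplicative constants appear in \cite{Le}, and for surfaces of infinite type in \cite{ALPSS}.

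\heading{Proofs.}
We first replace the Fenchel--Nielsen coordinates by plumbing along horocycles, in the spirit of Kra \cite{Kra}. The lower bound then follows by lifting a quasiconformal map to suitable covers.

For the upper bound we must construct maps. Minsky points out in the introduction of \cite{Mi96} that splicing quasiconformal maps across an annulus loses too much when their dilatations are large. We therefore splice only maps with dilatation close to $1$, moving in small steps along a path in $X_\gamma$. Suppose that the annuli have modulus at least $M$. A duality argument moves the deformation of the noded surface out of the cusps, at almost no cost in norm. It leaves all of each annulus free, except for a part of modulus $\kappa W(M)/2\pi+O(1)$. A step then has relative error about $\kappa W(M)/2\pi M$. Geodesics of $\Hyp$ rise exponentially fast inside a horoball, so these errors have a sum which is bounded independently of the length of the path.

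The examples showing sharpness come from Teichm\"uller geodesics of flat surfaces, in which a long cylinder is attached along short slits at the punctures.

\heading{Summary of contents.}
Section \ref{defs} fixes notation. Section \ref{plumbing} compares plumbing with Fenchel--Nielsen coordinates. Section \ref{cusps} contains the estimates in a cusp, and \S\ref{distance} uses them to bound the distance between plumbed surfaces. Theorems \ref{main} and \ref{sharp} are proved in \S\ref{product} and \S\ref{sharpness}. Section \ref{remarks} treats other product metrics and surfaces of infinite type.

\section{Definitions and background}\label{defs}

\subsection{Conventions}
The letter $C$ and the symbol $O(\cdot)$ denote absolute constants, which may change from line to line. A constant in $O_M(\cdot)$ may also depend on $M$, and is bounded when $M$ is. From $W+\log W=\log x$ we get
\begin{equation}\label{W}
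W(x)\le W(rx)\le W(x)+\log r\qquad(r\ge1),
\end{equation}
and $W(x)=\log x-\log\log x+O(1)$ for $x\ge e$.

\subsection{Coordinates and metrics}
The surface $S$ is connected and oriented, and $\gamma$ is nonempty. As in \cite[\S3]{Mi96}, fix a pants decomposition containing $\gamma$, and seams in the pants which match across the pants curves. The twist at a pants curve is the signed length of the path along it which joins matching geodesic seams, divided by the length of the curve. Let $\Pi_0\sigma\in\TT(S_\gamma)$ have the same lengths and twists as $\sigma$ at the pants curves outside $\gamma$, and put
\[
\Pi\sigma=(\Pi_0\sigma,\tau_1,\dots,\tau_k),\qquad \tau_j=s_j(\sigma)+i\pi/\ell_\sigma(\gamma_j).
\]
The distance $\dT$ is $\frac12\log K$, where $K$ is the least dilatation of a quasiconformal map respecting the markings. On a disconnected surface this is the maximum over the components. On $\Hyp$ we use the metric $|d\tau|/(2\Im\tau)$, so that
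\begin{equation}\label{dH}
\sinh d_\Hyp(\tau,\tau')=\frac{|\tau-\tau'|}{2\sqrt{\Im\tau\,\Im\tau'}},\qquad
e^{2d_\Hyp(\tau,\tau')}=\sup_{b\in\R}\frac{|b+\tau'|^2/\Im\tau'}{|b+\tau|^2/\Im\tau}.
\end{equation}
The second formula is \cite[Lemma 2.2]{Mi96}. The metric $d_X$ is the maximum of the metrics on the factors. It does not depend on the sign convention for twists. We use hyperbolic trigonometry and the collar lemma as in \cite{Bu}.

\subsection{Beltrami coefficients}
Let $N$ be a hyperbolic Riemann surface, and let $Q(N)$ be the space of integrable holomorphic quadratic differentials with the $L^1$ norm. Write $N^\mu$ for the deformation of $N$ by a Beltrami coefficient $\mu$, and $\|\mu\|$ for the sup norm. Call $\mu$ and $\nu$ \emph{infinitesimally equivalent} if $\int\mu q=\int\nu q$ for all $q\in Q(N)$. The following hold for $\delta$ below an absolute constant.
\begin{enumerate}
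\item[(B1)] If $\mu,\nu$ are infinitesimally equivalent and have norm at most $\delta$, then $\dT(N^\mu,N^\nu)\le C\delta^2$.
\item[(B2)] If $\dT(N,N')\le\delta$, then $N'=N^\mu$ for a harmonic $\mu$ with $\|\mu\|\le C\delta$.
\end{enumerate}
Indeed, the Bers map is holomorphic and bounded by an absolute constant on the unit ball of Beltrami coefficients, and the kernel of its derivative at $0$ is the annihilator of $Q(N)$. On a ball of absolute radius it has the linear Ahlfors--Weill section, whose values are harmonic. See \cite{Ga87}.

\subsection{Extremal length}
Write $\lambda_Y(F)$ for the extremal length of a measured foliation $F$ on a Riemann surface $Y$ of finite type. In \S\ref{sharpness} we use three facts.
\begin{enumerate}
\item[(E1)] $\lambda_Y(F)\le e^{2\dT(Y,Y')}\lambda_{Y'}(F)$ \cite{Ke}.
\item[(E2)] $i(F,G)^2\le\lambda_Y(F)\lambda_Y(G)$ \cite[Lemma 5.1]{Mi93}.
\item[(E3)] If $F$ is the image, under a quasiconformal map onto $Y$, of the vertical foliation of a quadratic differential, and is given locally by $|du|$, then $\lambda_Y(F)$ is at most the energy $\int_Y|\nabla u|^2$. This is the Dirichlet principle \cite{Ga84,Ga87}.
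\end{enumerate}

\section{Plumbing and Fenchel--Nielsen coordinates}\label{plumbing}

For each $\gamma_j$ choose one pair of matching seams. Let $N\in\TT(S_\gamma)$ and let $p$ be a new puncture. Uniformize its component by the upper half-plane, with coordinate $w=x+iy$, so that $p$ corresponds to $w\mapsto w+1$ and the chosen seam lifts to the imaginary axis. We call $y$ the \emph{height}. The regions $\{y>\frac12\}/\Z$ embed in $N$ and are pairwise disjoint.

The lifted seam ends on a lift of a pants curve with endpoints $\pm\xi$, or at a cusp $\xi=0$. This lift does not cross its translates, so $0\le\xi\le\frac12$. A quasiconformal map $f:N\to N'$ respecting markings has a unique \emph{normalized lift} $f_p$, which commutes with $w\mapsto w+1$ and takes $\pm\xi$ to $\pm\xi'$.

Let $\tau\in\Hyp^k$ with all $\Im\tau_j>2$, and let $w_\pm$ be the coordinates at $p_j^\pm$. Cut off both cusps at height $\frac12\Im\tau_j$ and glue the horocycles by
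\[
w_++w_-=\tau_j .
\]
Call the resulting Riemann surface $P(N,\tau)$. We mark it by joining matching seams with paths of signed length $\Re\tau_j$ along the horocycles, and we adopt the corresponding sign convention for twists. The coordinate $w=w_+$ extends over an annulus $\{1\le y\le\Im\tau_j-1\}/\Z$. A homeomorphism $P(N,\tau)\to P(N',\tau')$ respects markings if it agrees outside these annuli with a map $f$ as above, and on each annulus has a lift equal to
\begin{equation}\label{ends}
f_{p_j^+}(w)\ \text{ at the lower end},\qquad \tau_j'-f_{p_j^-}(\tau_j-w)\ \text{ at the upper end}.
\end{equation}

Let $\mathcal H(a,b,c)$ be the right-angled hexagon with alternate sides $a,b,c$. A side of length $0$ means an ideal vertex. At such a vertex, the horocyclic arc of length $1/2y$ is said to have height $y$. Maps of hexagons are understood to take sides to corresponding sides. Part (1) of the next lemma is essentially \cite[Theorem 2.1]{BMMS}. We prove the form we need together with part (2), by inserting a strip in the manner of Thurston \cite{Th}.

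\begin{lemma}\label{hexagon}
Let $b,c\ge0$ and $a>0$.
\begin{enumerate}
\item If $a$ is less than an absolute constant, there is a $(1+Ca^2)$-quasiconformal map from $\mathcal H(0,b,c)$, cut off at height $\pi/4a$, onto $\mathcal H(a,b,c)$. It takes the horocyclic arc affinely to the side $a$, and is isometric on the sides $b$ and $c$. If $b$ or $c$ is $0$, it is isometric on the region $y\ge1$ at that vertex.
\item If $a\ge a_0>0$, there is an $e^{C(a_0)a}$-quasiconformal map $\mathcal H(a,b,c)\to\mathcal H(a_0,b,c)$ which is affine on the side $a$ and isometric on the sides $b$ and $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $b\le c$, and write $k_b=\cosh b$, $k_c=\cosh c$. Let $\alpha$ be the side opposite to $a$, and let $s$ be arclength along $\alpha$ composed with orthogonal projection. Remove the side $a$ and prolong the two adjacent sides to infinity, obtaining a region $\widehat{\mathcal H}(a)$. Drop perpendiculars to $\alpha$ from their ideal endpoints. These cut $\widehat{\mathcal H}(a)$ into a half-strip $0\le s\le\eta$ and two quadrilaterals $Q_b$, $Q_c$, which depend only on $b$ and on $c$ respectively. Gluing $Q_b$ directly to $Q_c$ gives $\mathcal H(0,b,c)$.

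The common perpendicular of $a$ and $\alpha$, of length $h$, divides $a$ into parts $a_1\le a_2$, where $\sinh a_1\sinh h=k_b$ and $\sinh a_2\sinh h=k_c$. Let $u$ be the projection to the side $a$, measured from this perpendicular, and let $s_0$ be the value of $s$ on the perpendicular. On the ideal boundary arc of $\widehat{\mathcal H}(a)$ we have $\tanh\frac{s-s_0}2=e^{-h}\tanh\frac u2$, and hence
\begin{equation}\label{dsdu}
e^{-h-a}\le ds/du\le e^{-h}.
\end{equation}
Integrate this, and use $2\sinh h\le e^h\le1+2\sinh h$ and $a/2\le a_2\le a$. We get
\begin{equation}\label{eta}
\frac{ae^{-a}}{1+2/\sinh(a/2)}\le\eta k_c\le\frac{a\sinh a}2 .
\end{equation}

We prove (2) first. By the collar lemma, a collar of the side $a$ is conformally a rectangle $[0,a]\times[-\theta_0,0]$, with $\tan\theta_0=1/\sinh a$. The part of $\widehat{\mathcal H}(a)$ beyond $a$ continues it as $[0,a]\times[0,\pi/2)$. Stretching $[-\theta_0,0]$ onto $[-\theta_0,\pi/2]$ maps $\mathcal H(a,b,c)$ onto $\widehat{\mathcal H}(a)$. By \eqref{dsdu}, an $e^a$-bilipschitz reparametrization of $[0,a]$ makes $s$ affine on the side $a$. Precompose with this reparametrization, interpolated linearly with the identity across the collar. The resulting map has dilatation at most $e^{C(a_0)a}$. Next map $\widehat{\mathcal H}(a)$ to $\widehat{\mathcal H}(a_0)$, by isometries on $Q_b$ and $Q_c$, and on the half-strip by scaling $s$ while preserving the distance to $\alpha$. The dilatation is the ratio of the two widths, which is at most $e^{C(a_0)a}$ by \eqref{eta}. Finally apply the inverse of the first map, with $a_0$ in place of $a$.

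For (1), put $\mathcal H(0,b,c)$ in the upper half $z$-plane, with $\alpha$ on the unit circle and the common side of $Q_b$ and $Q_c$ on the imaginary axis. Its vertical sides are $\Re z=-k_b$ and $\Re z=k_c$. We have $s=\log|\frac{1+z}{1-z}|$, and the side $c$ lies on $\tanh s=1/k_c$. Translation by $r$ along $\alpha$ is
\[
T_r(z)=\frac{z+\tanh(r/2)}{1+z\tanh(r/2)},
\]
and $\widehat{\mathcal H}(a)$ consists of $Q_b$, the half-strip, and $T_\eta Q_c$. Define
\[
\chi=\min\big\{1,\ \max\{0,\ 2\Re z/k_c,\ k_c\tanh s\}\big\},\qquad \phi(z)=T_{\eta\chi(z)}(z).
\]
Then $\phi$ preserves the unit circle and is the identity on $Q_b$. It equals $T_\eta$ on the side $c$ and on $\Re z\ge k_c/2$. When $c=0$, the last set contains the region $y\ge1$ at the vertex $z=1$. When $b=0$, the corresponding region lies in $Q_b$.

Use the coordinate $\zeta=(z+k_b)/(k_b+k_c)$, in which the height is $\frac12\Im\zeta$. The sides $b,\alpha,c$ lie in $\Im\zeta\le1$. On $\Im\zeta\le3$ we have $|z|\le Ck_c$. Since $|\nabla s|=2/|1-z^2|$, we also have $|1-z^2||\nabla\chi|\le Ck_c$ there. Now $\partial_rT_r=(1-T_r^2)/2$, and $\eta k_c=O(a^2)$ by \eqref{eta}. So on this region, in the coordinate $\zeta$, both $\phi-\mathrm{id}$ and its derivative are $O(a^2)$.

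The prolonged sides of $\widehat{\mathcal H}(a)$ end at $\zeta=0$ and at $\zeta_1=\zeta(T_\eta k_c)=1+O(a^2)$. Their common perpendicular is the side $a$, which therefore lies on the circle $|\zeta|=R$ with $R=\zeta_1\coth(a/2)$. The conformal map
\[
F(\zeta)=\frac2a\operatorname{artanh}(\zeta/R)
\]
takes these three sides into the lines $\Re F=0$, $\Re F=1$ and $\Im F=\pi/2a$. It differs from the identity by $O(a^2)$ on $|\zeta|\le10$.

Define $\Phi=\phi$ on $\Im\zeta\le2$, and $\Phi=F^{-1}$ on $3\le\Im\zeta\le\pi/2a$. In between, put
\[
F\circ\Phi=(3-\Im\zeta)\,F\circ\phi+(\Im\zeta-2)\,\zeta .
\]
Then $\Phi$ is an orientation-preserving local homeomorphism with dilatation $1+O(a^2)$. It maps the boundary homeomorphically onto that of $\mathcal H(a,b,c)$, so it is a homeomorphism. It has the stated boundary values by construction.
\end{proof}

From now on $\ep_0$ is a sufficiently small absolute constant, and $M_0=\pi/\ep_0$.

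\begin{proposition}\label{FN}
Let $\sigma\in\Thin_\ep(S,\gamma)$.
\begin{enumerate}
\item If $\ep\le\ep_0$, then $\dT(\sigma,P(\Pi\sigma))\le C\ep^2$.
\item If $\ep>\ep_0$, let $\sigma^\flat$ be obtained by replacing each $\ell_\sigma(\gamma_j)$ with $\min\{\ell_\sigma(\gamma_j),\ep_0\}$ and keeping the other coordinates. Then $\dT(\sigma,\sigma^\flat)\le C\ep$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply the corresponding part of Lemma \ref{hexagon} at most three times to each hexagon, with $a$ half the length of a curve of $\gamma$, and double along the seams. In case (1) the cusps are cut off at height $\pi/4a=\frac12\Im\tau_j$. The resulting maps of pants preserve seams and are affine on the boundary curves. Since the twists agree, they fit together to a map respecting the markings.
\end{proof}

\section{Basic estimates in a cusp}\label{cusps}

Throughout this section $N\in\TT(S_\gamma)$, and $p$ ranges over the new punctures. Integrals in the coordinate $w$ are taken over one period.

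\subsection{Filling in}
The first lemma is a familiar interpolation; compare \cite{FM1,Gu}. Let $N_H$ be $N$ with its new cusps cut off at height $H$.

\begin{lemma}\label{fill}
Let $H$ exceed an absolute constant. Suppose that $N_H$ is conformally embedded in a Riemann surface $N_1$, and that the complement consists of one once-punctured disk for each boundary circle. Then $\dT(N,N_1)\le C/H$, for the induced marking.
\end{lemma}

\begin{proof}
The curve $y=1$ at $p$ bounds a punctured disk in $N_1$, which we identify with $\Hyp/\Z$. The embedding lifts to a univalent function $g$ on $1<y<H$ with $g(w+1)=g(w)+1$. By Koebe's theorem, $g''/g'=O(1/H)$ on the band $H/2\le y\le H/2+1$. The mean of $g'$ over a period is $1$. Hence on this band $g'=1+O(1/H)$, and $g=w+c+O(1/H)$ for some constant $c$. Use the embedding below the band and $w+c$ above it, and interpolate linearly across it.
\end{proof}

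\subsection{Adding a double pole}
The next inequality is the source of the coefficient in Theorem \ref{main}. The term $a\,dw^2$ plays the role of the differentials with double poles at a node studied by Masur \cite{Ma}.

\begin{lemma}\label{L1}
Suppose $\kappa_p>0$. Let $q\in Q(N)$, write $q=g(w)\,dw^2$ at $p$, and put $A=\int_{y>1/2}|g|$. Then for all $H\ge1$ and $a\in\C$,
\[
\int_{1<y<H}|g+a|\ \ge\ \int_{y>1}|g|\ -\ CAe^{-2\pi H/\kappa_p}-C|a| .
\]
\end{lemma}

\begin{proof}
By continuity we may assume that $a$ and $A$ are nonzero. Put $m=1/\kappa_p\in\{1,2\}$ and $z=e^{2\pi iw}$. We claim that there are $b\in\C$ and $B>0$ such that, for $y\ge1$,
\begin{equation}\label{taylor}
|g-bz^m|\le B|z|^{m+1},\qquad |b|\le B\le CA,\qquad B\le C|b|\ \text{ if }m=2 .
\end{equation}
Since $g$ is integrable, it is a power series in $z$ without constant term. By the mean value inequality, $|g|\le CA$ on $y=\frac34$. This gives the claim for $m=1$. If $m=2$, then $q=dZ^2$ for a flat coordinate $Z$ on the torus, and $Z$ is a univalent function of $z$ on $|z|<e^{-\pi}$. Thus $g=(2\pi iz\,Z'(z))^2$, and the claim follows from Koebe's theorem.

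Put $\Delta=|a|+|g|-|g+a|\ge0$, and let $\bar\Delta(\rho)$ be its mean over $|z|=\rho\le e^{-2\pi}$. Since $\Delta\le2|g|$,
\begin{equation}\label{first}
\bar\Delta(\rho)\le2(|b|\rho^m+B\rho^{m+1}).
\end{equation}
We also have $\Delta\le|a|-\Re(a\bar g/|g|)$. Put $\rho_1=|b|/2B\le\frac12$. If $b\ne0$, then by \eqref{taylor} the function $g/|g|$ is within $\rho/\rho_1$ of $bz^m/|bz^m|$, which has mean zero. Hence
\begin{equation}\label{second}
\bar\Delta(\rho)\le|a|\big(1+\min\{1,\rho/\rho_1\}\big).
\end{equation}
This also holds for $b=0$, when the minimum is read as $1$.

Define $\rho_2$ by $|b|\rho_2^m+B\rho_2^{m+1}=|a|$. By \eqref{first}, the range $\rho\le\rho_2$ contributes at most $2|a|$ to $\int\bar\Delta\,d\rho/\rho$. If $\rho_2<1$, put $\rho_3=\max\{\rho_1,\rho_2\}$. By \eqref{second}, the range $\rho>\rho_2$ contributes at most
\[
|a|\Big(1+\log\frac1{\rho_2\rho_3}\Big).
\]
The definition of $\rho_2$ gives $\rho_2^m\rho_3\ge|a|/3B$. If $m=2$ we also have $\rho_3\ge1/C$, by \eqref{taylor}. In both cases $\rho_2\rho_3\ge C^{-1}(|a|/A)^{1/m}$. Since $|dy|=d\rho/2\pi\rho$, we obtain
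\[
\int_{y>1}\Delta\ \le\ \frac{|a|}{2\pi m}\log^+\frac A{|a|}+C|a|\ \le\ |a|H+Ae^{-2\pi mH}+C|a| .
\]
The last step uses $\log^+t\le2\pi mH+te^{-2\pi mH}$. Finally,
\[
\int_{1<y<H}|g+a|\ge\int_{1<y<H}|g|+|a|(H-1)-\int_{y>1}\Delta,
\]
and $\int_{y>H}|g|\le CAe^{-2\pi mH}$ by \eqref{taylor}.
\end{proof}

\subsection{Moving a deformation out of the cusps}

\begin{lemma}\label{clear}
There is an absolute constant $h_0\ge1$ with the following property. Given $M>0$, put
\[
H_p=\frac{\kappa_pW(M)}{2\pi}+h_0 .
\]
Then every $\mu$ on $N$ is infinitesimally equivalent to some $\nu$ which vanishes above height $H_p$ at each $p$, and satisfies
\[
\|\nu\|\le\Big(1+\frac{\kappa W(M)}{2\pi M}\Big)\|\mu\|,\qquad
\Big|\int_{1<y<H_p}\nu\,dx\,dy\Big|\le C\|\mu\|\quad\text{at each }p.
\]
\end{lemma}

\begin{proof}
On thrice-punctured spheres take $\nu=0$. Discarding them, we may assume that all $\kappa_p\ge\frac12$, and so $\kappa\ge\frac12$. Let $N^*$ be $N$ cut off at the heights $H_p$. Let $\psi_p$ equal $dw^2$ on the region $1<y<H_p$ at $p$, and $0$ elsewhere. We have
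\[
e^{-2\pi H_p/\kappa_p}\le e^{-2\pi h_0}e^{-W(M)}=e^{-2\pi h_0}\,W(M)/M .
\]
Add the inequalities of Lemma \ref{L1} over all $p$. The numbers $A$ have sum at most $\|q\|$. So if $h_0$ is large enough, then for all $q\in Q(N)$ and all complex numbers $a_p$,
\[
\|q\|\le\Big(1+\frac{W(M)}{4\pi M}\Big)\int_{N^*}\Big|q+\sum_pa_p\psi_p\Big|+C\sum_p|a_p| .
\]
Regard the right side as the norm of the pair $(q+\sum a_p\psi_p,\,(a_p))$ in a weighted sum $L^1(N^*)\oplus\ell^1$. On the subspace of such pairs, the functional $\int_N\mu q$ has norm at most $\|\mu\|$. By the Hahn--Banach theorem there are $\nu$ on $N^*$ and numbers $b_p$ such that
\[
\int_N\mu q=\int_{N^*}\nu\Big(q+\sum a_p\psi_p\Big)+\sum a_pb_p,
\]
with $\|\nu\|\le(1+W(M)/4\pi M)\|\mu\|$ and $|b_p|\le C\|\mu\|$. Extend $\nu$ by zero. Taking all $a_p=0$ gives the equivalence, and taking $q=0$ gives $\int\nu\psi_p=-b_p$.
\end{proof}

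The bound on the integral of $\nu$ ensures that the cusps are hardly displaced, although the heights $H_p$ are large.

\begin{lemma}\label{lift}
In Lemma \ref{clear} suppose that $\|\mu\|\le\delta$, with $\delta$ small. Write the normalized lift of $N\to N^\nu$ at $p$ as $w+u_p(w)$. Then $u_p$ is holomorphic on $y>H_p$, and there $|u_p|\le C\delta+O_M(\delta^2)$.
\end{lemma}

\begin{proof}
Lift $\nu$ to the upper half-plane and extend it to $\C$ by reflection. It is periodic and vanishes for $|y|>H_p$. For complex $t$ with $|t|\,\|\nu\|\le\frac12$, let $w+u^t(w)$ be the quasiconformal map with coefficient $t\nu$ fixing $0$, $1$ and $\infty$. Then $u^t$ is periodic and depends holomorphically on $t$ \cite{AB}. It is $O_M(1)$ on $|y|\le H_p+1$, by compactness. The same bound holds elsewhere by the maximum principle, because the induced map of $\C/\Z\cong\C\setminus\{0\}$ extends conformally over $0$ and $\infty$.

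By Cauchy's estimate in $t$, we have $u^1=\dot u+O_M(\delta^2)$. Here $\dot u$ is the bounded periodic solution of $\bar\partial\dot u=\nu$ with $\dot u(0)=0$, namely
\[
\dot u(w)=\int_{\C/\Z}\nu(\zeta)\big(\cot\pi(w-\zeta)+\cot\pi\zeta\big)\,dA(\zeta).
\]
The function $\cot\pi\zeta+i\operatorname{sign}(\Im\zeta)$ is integrable on $\C/\Z$. For real $w$ the two sign terms cancel, so $\dot u(w)=O(\delta)$. For $\Im w>H_p$ we get
\[
\dot u(w)=-2i\int_{0<y<H_p}\nu+O(\delta)=O(\delta)
\]
by Lemma \ref{clear}. The lemma follows, since $u_p=u^1-\frac12(u^1(\xi)+u^1(-\xi))$.
\end{proof}

\section{The main distance estimate}\label{distance}

Let $X_\gamma(M)$ be the set of $(N,\tau)\in X_\gamma$ with $\Im\tau_j\ge M$ for all $j$.

\begin{theorem}\label{upper}
If $M\ge M_0$, and $x,x'\in X_\gamma(M)$ are at distance $D$, then
\[
\dT(P(x),P(x'))\le D+\frac{\kappa W(M)}{2\pi M}\tanh D+\frac CM .
\]
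\end{theorem}

We first take a single small step, allowing ourselves to miss the target slightly.

\begin{lemma}\label{step}
Let $M\ge M_0$ and $(N,\tau)\in X_\gamma(M)$. Let $(N',\tau')$ be within distance $\delta$ of $(N,\tau)$, where $\delta$ is small in terms of $M$. Then there is $N''$ with $\dT(N',N'')\le C_1\delta^2$, where $C_1$ is absolute, such that
\[
\dT\big(P(N,\tau),P(N'',\tau')\big)\le\Big(1+\frac{\kappa W(M)}{2\pi M}+\frac CM\Big)\delta+O_M(\delta^2).
\]
\end{lemma}

\begin{proof}
Write $N'=N^\mu$ with $\|\mu\|\le\delta$. Take $\nu$ from Lemma \ref{clear} and put $N''=N^\nu$. The first assertion is (B1). Below the heights $H_p+1$ we use the map $N\to N^\nu$, whose Beltrami coefficient obeys the required bound.

Fix $j$, drop it from the notation, and use the subscripts $\pm$ for $p_j^\pm$. It remains to define the map on the annulus $H_++1\le y\le\Im\tau-H_--1$. Its modulus is
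\[
L\ge\Im\tau-\kappa W(M)/2\pi-C .
\]
Let $\chi$ be the affine function of $y$ which increases from $0$ to $1$ across it, and put
\[
G(w)=w+(1-\chi)\,u_+(w)+\chi\big(\tau'-\tau-u_-(\tau-w)\big).
\]
This has the boundary values \eqref{ends}. By Lemma \ref{lift}, the functions $u_+(w)$ and $u_-(\tau-w)$ are holomorphic here, with derivatives $O_M(\delta)$. Also $|\tau'-\tau|\le(e^{2\delta}-1)\Im\tau$. Therefore $\partial G=1+O_M(\delta)$, and
\[
|\bar\partial G|=\frac{|\tau'-\tau-u_-(\tau-w)-u_+(w)|}{2L}\le\frac{\Im\tau+C}{L}\,\delta+O_M(\delta^2).
\]
Since $\Im\tau\ge M$ and $W(M)^2\le CM$, the coefficient of $\delta$ is at most $1+\kappa W(M)/2\pi M+C/M$. The derivative of $G$ is close to the identity on a convex strip, so $G$ is a homeomorphism onto the region between its boundary curves. The pieces thus form a homeomorphism $P(N,\tau)\to P(N'',\tau')$ respecting the markings. Finally, a Beltrami coefficient of norm $t$ has $\frac12\log K=t+O(t^3)$.
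\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $x=(N,\tau)$ and $x'=(N',\tau')$, and assume $D>0$. We claim that they are joined by a $1$-Lipschitz path $(N(s),\tau(s))$, $0\le s\le D$, with
\begin{equation}\label{high}
\Im\tau_j(s)\ge M/r(s),\qquad r(s)=\frac{\cosh(2s-D)}{\cosh D}\le1 .
\end{equation}
For $N(s)$ take a geodesic. For the $j$-th coordinate, move $\tau_j'$ horizontally away from $\tau_j$ until their distance is exactly $D$, and join them by a unit-speed geodesic. Along it the function $v=1/\Im\tau_j(s)$ satisfies $v''=4v$, and $v\le1/M$ at both ends. This gives \eqref{high}. Now contract horizontally towards $\tau_j$ so that the path ends at the original $\tau_j'$. This preserves heights and does not increase the speed.

Let $\delta=D/n$ with $n$ large. Starting from $N^0=N$, we construct surfaces $N^l$ within distance $4C_1\delta^2$ of $N(l\delta)$. Given $N^l$, apply Lemma \ref{step} at $(N^l,\tau(l\delta))$, with $M/r(l\delta)$ in place of $M$. The target is the point of the path at time $(l+1)\delta$, which is at distance at most $\delta+4C_1\delta^2\le2\delta$. The lemma provides $N^{l+1}$. Adding the steps,
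\[
\limsup_{n\to\infty}\dT\big(P(x),P(N^n,\tau')\big)\le\int_0^D\Big(1+\frac{\kappa\,r\,W(M/r)}{2\pi M}+\frac{Cr}M\Big)ds .
\]
We have $\int_0^Dr\,ds=\tanh D$. Since $r(s)\le2e^{-2\min\{s,D-s\}}$, we also have $\int_0^Dr\log(1/r)\,ds\le C$. By \eqref{W}, the right side is at most the bound in the theorem.

It remains to see that $\dT(P(N',\tau'),P(N^n,\tau'))\to0$. By (B2) there are maps $N'\to N^n$ with harmonic coefficients tending to $0$. Their normalized lifts tend to the identity in $C^1$ on $1\le y\le2$, uniformly in $p$. Interpolate with the identity across this band, and use the identity on the rest of each annulus.
\end{proof}

\section{The product region theorem}\label{product}

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $S$, $\gamma$ and $\Pi$ be as in \S\ref{defs}, let $\ep>0$ and $\sigma,\sigma'\in\Thin_\ep(S,\gamma)$, and put $D=d_X(\Pi\sigma,\Pi\sigma')$. Then
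\[
D-C\ep\ \le\ \dT(\sigma,\sigma')\ \le\ D+\frac{\kappa}{2\pi^2}\,\ep\,W(1/\ep)\tanh D+C\ep .
\]
\end{theorem}

\begin{proof}
Suppose first that $\ep\le\ep_0$. Put $M=\pi/\ep$, $\Pi\sigma=(N,\tau)$ and $\Pi\sigma'=(N',\tau')$. The upper bound follows from Theorem \ref{upper}, Proposition \ref{FN}(1) and \eqref{W}. We prove the lower bound one factor at a time.

\heading{The noded surface.}
Let $f:P(N,\tau)\to P(N',\tau')$ be $K$-quasiconformal and respect the markings. Lift $f$ to the covers corresponding to the components of $S_\gamma$, obtaining $\hat f:\hat P\to\hat P'$. The surface $\hat P$ consists of $N_{M/3}$ with an annulus attached to each boundary circle, and likewise for $\hat P'$. Enlarge each annulus of $\hat P$ to a punctured disk, obtaining a surface $N_1$. Extend the Beltrami coefficient of $\hat f$ by zero. This gives a $K$-quasiconformal map $N_1\to N_1'$, where $N_1'$ contains a conformal copy of $\hat P'$. Lemma \ref{fill} applies to both $N_{M/3}\subset N_1$ and $N'_{M/3}\subset N_1'$. Hence $\dT(N,N')\le\frac12\log K+C/M$. By Proposition \ref{FN}(1),
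\[
\dT(N,N')\le\dT(\sigma,\sigma')+C\ep .
\]

\heading{The annuli.}
The annular cover of $\sigma$ corresponding to $\gamma_j$ is $\{0<\Im\zeta<\Im\tau_j\}/\Z$. Two matching seams lift to vertical segments on opposite sides of the core, whose feet differ by $s_j$. Each ends at a cusp, or on a lift of a pants curve which does not cross its translates. Choose on each side this cusp or an endpoint of this lift. We get points $\xi_0$ and $\xi_1$ on the lower and upper boundary lines with $|\xi_1-\xi_0-\tau_j|\le1$. They are fixed points of elements of $\pi_1(S)$ which do not depend on $\sigma$.

A $K$-quasiconformal map from $\sigma$ to $\sigma'$ therefore lifts to a map of strips which takes $\xi_0,\xi_1$ to the corresponding points $\xi_0',\xi_1'$. On each boundary line this lift is increasing and commutes with translation by $1$, so its displacement varies by at most $1$. Fix $b\in\R$, and consider the segments from $t$ to $t+b+\tau_j$, for $t\in\R/\Z$. This family has extremal length $|b+\tau_j|^2/\Im\tau_j$. The images of the segments have Euclidean length at least $|b+\tau_j'|-4$, in a cylinder of area $\Im\tau_j'$. Since $|b+\tau_j'|\ge M$,
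\[
\Big(1-\frac4M\Big)^2\frac{|b+\tau_j'|^2}{\Im\tau_j'}\le K\,\frac{|b+\tau_j|^2}{\Im\tau_j}.
\]
By \eqref{dH}, $d_\Hyp(\tau_j,\tau_j')\le\dT(\sigma,\sigma')+C\ep$. This completes the case $\ep\le\ep_0$.

\heading{Longer curves.}
If $\ep>\ep_0$, replace $\sigma$ and $\sigma'$ by the points of $\Thin_{\ep_0}(S,\gamma)$ given by Proposition \ref{FN}(2). This changes $\dT$ by $O(\ep)$, and $d_X$ by at most $\log(\ep/\ep_0)=O(\ep)$. For the new pair the two distances differ by $O(1)$, which is also $O(\ep)$.
\end{proof}

\section{Sharpness}\label{sharpness}

\begin{theorem}\label{sharp}
There is an absolute constant $C$ such that, for all $S$, $\gamma$, $\ep>0$ and $D\ge0$, there are $\sigma,\sigma'\in\Thin_\ep(S,\gamma)$ with
\[
|d_X(\Pi\sigma,\Pi\sigma')-D|\le C\ep,\qquad
\dT(\sigma,\sigma')\ge D+\frac{\kappa}{2\pi^2}\,\ep\,W(1/\ep)\tanh D-C\ep .
\]
Consequently $E(S,\gamma,\ep)=\frac{\kappa}{2\pi^2}\ep W(1/\ep)+O(\ep)$. Moreover $E(S,\gamma,\ep)\ge\ep/C$ in all cases.
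\end{theorem}

\begin{proof}
The formula for $E$ follows from the first assertion and Theorem \ref{main}, by letting $D\to\infty$. If $\kappa=0$, or if $\ep$ exceeds an absolute positive constant, the first assertion follows from the lower bound in Theorem \ref{main}.

\heading{Reduction to finitely many surfaces.}
Suppose that $\gamma_1$ realizes the maximum in the definition of $\kappa$. We keep $\gamma_1$, and at most one further pants curve for each $p=p_1^\pm$. If $\kappa_p=\frac12$, keep the pants curve of the once-punctured torus. If $\kappa_p=1$, keep a curve outside $\gamma$ which joins the pair of pants containing $p$ to a different pair of pants. Replace all other pants curves by punctures, and let $S'$ be the component containing $\gamma_1$. The other components are thrice-punctured spheres. The surface $S'$ has at most four pairs of pants, and $(S',\gamma_1)$ has the same $\kappa$ as $(S,\gamma)$.

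Given two points of $\Thin_\ep(S',\gamma_1)$, extend them to $S$ by giving the discarded curves length $\ep'$ and twist $0$. Apply Theorem \ref{main} to the discarded curves, both in $S$ and in the components of $S_\gamma$. As $\ep'\to0$, the distances $\dT$ and $d_X$ of the extended pair converge to those of the original pair. So we may assume that $(S,\gamma)=(S',\gamma_1)$. There are finitely many such pairs with their pants decompositions, and a change of seams only translates the twists. Constants depending on these data are therefore absolute.

\heading{A geodesic of noded surfaces.}
Assume that $\kappa>0$ and that $\ep$ is small. Put $M=\pi/\ep$ and $W=W(M)$. On each component of $S_\gamma$ other than a thrice-punctured sphere, choose a conformal structure and an integrable quadratic differential $q$ whose flat metric has cone angle $\pi/\kappa_p$ at each new puncture $p$. On a once-punctured torus any nonzero $q$ will do. In the other cases, filling in $p$ lowers $\dim Q$ by one, so a generic $q$ has a simple pole at $p$.

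Perturb $q$ in its stratum so that its periods are rational. Its Veech group is then a lattice \cite{GJ}, and so contains a hyperbolic element. After applying an element of $\mathrm{SL}_2(\R)$, we may assume that the orbit of $q$ under $g_t=\operatorname{diag}(e^t,e^{-t})$ is periodic in moduli space. These choices are made once, independently of $\ep$ and $D$. They give a unit-speed geodesic $N_t$ in $\TT(S_\gamma)$. Let $A_0$ be the total flat area.

Let $\kappa_p>0$. Let $Z_t=g_tZ_0$ be the flat coordinate centered at $p$, and put $\omega_t=\frac{\kappa_p}{\pi i}\log Z_t$, with the branch continuous in $t$. By periodicity, on a flat disk of fixed radius about $p$ the cusp coordinate of $N_t$ satisfies
\begin{equation}\label{omega}
w=\omega_t+c_t+O(e^{-2\pi\Im\omega_t}),
\end{equation}
where $c_t$ is continuous and $\Im c_t=O(1)$. If $|t-t'|\le1$, the map $g_{t'-t}:N_t\to N_{t'}$ moves points by $O(1)$ in the coordinates $\omega$. It is $e^2$-quasiconformal, so by compactness its normalized lift moves points of bounded height by $O(1)$. Hence $|c_t-c_{t'}|\le C$ for such $t,t'$, and in general
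\begin{equation}\label{drift}
|c_t-c_{t'}|\le C(1+|t-t'|).
\end{equation}

\heading{Attaching a cylinder.}
Let $|t|\le D/2$. From now on the subscripts $\pm$ refer to the times $t=\pm D/2$. Let $v_0$ be the positive multiple of $1+i$ for which $v_t=g_tv_0$ has
\[
|v_\pm|^2=e^{-W}=W/M .
\]
Then $|v_t|\le|v_\pm|$. Put
\[
\tau^0_t=M\cosh D\cdot\frac{g_t(iv_0)}{g_t(v_0)}=M\cosh D\,\Big(-\tanh2t+\frac i{\cosh2t}\Big),
\]
so that $\tau^0_\pm=M(\mp\sinh D+i)$. Give the cylinder $\{0\le\Im w^*\le\Im\tau^0_t\}/\Z$ the flat coordinate $2v_tw^*$. Its two ends have base points $0$ and $\tau^0_t$, and we assign them to the two new punctures.

If $\kappa_p>0$, slit $N_t$ along the segment from $p$ to $Z_t=v_t$. Glue the corresponding end of the cylinder isometrically to the two sides of the slit, with the base point at the tip. If $\kappa_p=0$, fold that end onto a segment, starting at the base point, and puncture the two endpoints of the segment. We obtain half-translation surfaces $Y_t=g_tY_0$, homeomorphic to $S$, of area $A=A_0+4W$.

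Next we map $Y_t$ to a plumbed surface. At the upper end of the cylinder, read $\tau^0_t-w^*$ in place of $w^*$. Suppose $\kappa_p>0$. In the coordinates $Z_t/v_t$ and $w^*$, the slit disk $|Z_t|\le2|v_t|$ with a half-infinite cylinder attached is a fixed surface. Choose once a quasiconformal map from it onto the unslit punctured disk, which is the identity on the outer circle and is given by $\omega_t=w^*+\omega_t(v_t)$ for $\Im w^*\ge1$. Since $|v_t|$ is small, \eqref{omega} lets us interpolate across $1\le\Im w^*\le2$, with bounded dilatation, so that the map becomes
\[
w=w^*+e_t(p)\quad\text{for }\Im w^*\ge2,\qquad e_t(p)=\omega_t(v_t)+c_t .
\]
Extend it by the identity over the rest of $N_t$. If $\kappa_p=0$, use a fixed quasiconformal map from the folded half-infinite cylinder to the thrice-punctured sphere, which is a translation by a constant $e_t(p)$ for $\Im w^*\ge2$.

Let $e_t$ be the sum of the two numbers $e_t(p)$. The maps fit together to a homeomorphism
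\[
\psi_t:Y_t\to P(N_t,\tau^0_t+e_t).
\]
It has bounded dilatation, and it is conformal outside a set of flat area $O(|v_t|^2)$. In particular it is conformal on the \emph{middle cylinder} $2\le\Im w^*\le\Im\tau^0_t-2$. It depends continuously on $t$, so we can mark $Y_0$ in such a way that all the $\psi_t$ respect markings. By the choice of $|v_\pm|$ and by \eqref{drift},
\[
h_\pm:=\Im e_\pm=\frac{\kappa W}{2\pi}+O(1),\qquad |\Re e_+-\Re e_-|\le C(1+D).
\]

\heading{The two points.}
Put $x_\pm=(N_\pm,\tau^0_\pm+\Re e_\pm)\in X_\gamma(M)$. By \eqref{dH}, the distance $d$ between their $\Hyp$-coordinates satisfies $\sinh d\le\sinh D+C(1+D)/M$, and so $d\le D+C/M$. Hence
\[
D\le d_X(x_-,x_+)\le D+C/M .
\]
Follow $\psi_\pm$ by the vertical compression of the middle cylinder by the factor $k_\pm=1-h_\pm/(M-4)$. This gives maps $Y_\pm\to P(x_\pm)$ respecting the markings.

Let $F=|d\Re Z_0|$ and $G=|d\Im Z_0|$ be the two foliations of $Y_0$, where $Z_t$ now denotes any flat coordinate on $Y_t$. Then $i(F,G)=A$. On $Y_+$ we have $F=e^{-D/2}|d\Re Z_+|$, with energy $e^{-D}A$. The map $\psi_+$ changes this energy by $e^{-D}O(W/M)$. The angle $\theta=\arg v_+$ satisfies $\cos2\theta=\tanh D$. The compression therefore multiplies the energy in the middle cylinder by
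\[
k_+\cos^2\theta+k_+^{-1}\sin^2\theta=1-\frac{\kappa W}{2\pi M}\tanh D+O(1/M).
\]
The middle cylinder carries a fraction $1-O(1/W)$ of the area. So by (E3),
\[
\lambda_{P(x_+)}(F)\le e^{-D}A\Big(1-\frac{\kappa W}{2\pi M}\tanh D+\frac CM\Big).
\]
The same bound holds for $\lambda_{P(x_-)}(G)$, since the angle between $v_-$ and the vertical is also $\theta$. By (E1) and (E2),
\[
A^2\le e^{2\dT(P(x_-),P(x_+))}\,\lambda_{P(x_+)}(F)\,\lambda_{P(x_-)}(G).
\]
It follows that
\[
\dT(P(x_-),P(x_+))\ge D+\frac{\kappa W}{2\pi M}\tanh D-\frac CM .
\]
By Proposition \ref{FN}(1) and \eqref{W}, the points $\Pi^{-1}x_\pm$ prove the first assertion.

\heading{The bound $E\ge\ep/C$.}
Since $E$ is nondecreasing in $\ep$, it suffices to treat small $\ep$ and large $\ep$. For small $\ep$ only the case $\kappa=0$ remains. After the reduction, $S$ is a once-punctured torus or a four-times punctured sphere, and $\TT(S_\gamma)$ is a single point $N$. View $N$ as an infinite flat cylinder minus a point, or as two folded half-infinite cylinders. At each new puncture the flat coordinate is $w^*=w-c_p+O(e^{-2\pi y})$. The half-cylinder $\Im w^*>0$ lifts to a proper subset of $\Hyp/\Z$, so $\Im c_p>0$ by the Schwarz lemma.

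Let $c$ be the sum of the two numbers $c_p$. Interpolating near the middle of the annulus shows that $P(N,\tau)$ is within $O(e^{-\pi\Im\tau})$ of the flat torus or pillowcase with parameter $\tau-c$. This parameter is an isometry of $\TT(S)$ onto $\Hyp$. For the two points $\tau=M(i\pm1)$, Proposition \ref{FN}(1) and \eqref{dH} give
\[
\dT-d_X=\operatorname{arsinh}\frac M{M-\Im c}-\operatorname{arsinh}1+O(\ep^2)\ge\ep/C .
\]

For large $\ep$, give $\gamma_1$ length $\ep$ and all other pants curves length $1$. If $\gamma_1$ borders two different pairs of pants, each contains an orthogeodesic from $\gamma_1$ to itself with antipodal feet. Its length is $2h$, where $\sinh h=\cosh(\frac12)/\sinh(\ep/4)$. Otherwise, the seam joining the two sides of $\gamma_1$ has length $O(e^{-\ep/2})$. In either case a suitable twist closes these arcs up to a geodesic which crosses $\gamma_1$ and has length $O(e^{-\ep/4})$. Now change the length of $\gamma_1$ to $1$. By the collar lemma, the crossing curve then has length at least $1/C$. A $K$-quasiconformal map changes geodesic lengths by a factor of at most $K$ \cite{Wo}. So this pair has $\dT\ge\ep/8-C$, while $d_X=\frac12\log\ep$.
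\end{proof}

\section{Geometric remarks}\label{remarks}

\heading{The original normalization.}
Let $d_X'$ be the distance obtained with $1/\ell_j$ in place of $\pi/\ell_j$, as in \cite{Mi96}. By \eqref{dH}, $0\le d_X'-d_X\le\log\pi$, and the upper value is approached by pairs differing by a large twist. So the best constant in Minsky's own statement differs from $\log\pi$ by at most $E(S,\gamma,\ep)$.

\heading{Other metrics on the factors.}
Let $\ep\le\ep_0$, and regard $\Thin_\ep(S,\gamma)$ as the product of $\TT(S_\gamma)$ and $\{\Im\tau\ge\pi/\ep\}^k$. Suppose that $d_0,d_1$ are any metrics on these two factors with $|\dT-\max\{d_0,d_1\}|\le E'$. Comparing $(N,\tau)$ with $(N',\tau)$ and letting all $\Im\tau_j\to\infty$, Theorem \ref{main} gives $d_0(N,N')\le\dT(N,N')+E'$. To compare $(N,\tau)$ with $(N,\tau')$, use the identity outside the annuli and affine maps on them. The latter have $\frac12\log K=d_\Hyp(\tau_j-2i,\tau_j'-2i)$, so $d_1(\tau,\tau')\le\max_jd_\Hyp(\tau_j,\tau_j')+C\ep+E'$. Thus $\dT\le d_X+2E'+C\ep$, and Theorem \ref{sharp} gives
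\[
E'\ge\frac{\kappa}{4\pi^2}\,\ep\,W(1/\ep)-C\ep .
\]
When $\kappa>0$, no sup metric on this product has an error of smaller order than $\ep\log(1/\ep)$.

\heading{Surfaces of infinite type.}
Let $S$ be glued from countably many pairs of pants, possibly with cusps, and let $\gamma$ be any nonempty set of pants curves. Define $\Pi$, $\kappa$, $\dT$ and $d_X$ as before, with suprema in place of maxima. The distances may now be infinite.

\begin{theorem}
The inequalities of Theorem \ref{main} hold for any two complete hyperbolic metrics $\sigma,\sigma'$ glued from geodesic pairs of pants according to this decomposition, in which all curves of $\gamma$ have length at most $\ep$.
\end{theorem}

No bound is imposed on the lengths of the other pants curves.

\begin{proof}
The constructions in \S\S\ref{plumbing}--\ref{product} are made separately in each hexagon, cusp, annulus or component, with uniform constants. There are three exceptions. Facts (B1) and (B2) hold for all Fuchsian groups. Lemma \ref{clear} holds with the same proof, taking $(a_p)\in\ell^1$. The path $N(s)$ in \S\ref{distance} is obtained by multiplying an extremal Beltrami coefficient by $\tanh s/\tanh D$. So it remains only to check that the glued metrics $\sigma^\flat$ and $N=\Pi_0\sigma$ are complete, and hence are the uniformizing metrics used in the proof.

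A surface glued from geodesic pairs of pants is the quotient of a convex open set $\Omega\subset\Hyp$ by a torsion-free Fuchsian group, and $\Omega$ lies in the convex hull of the limit set (see \cite{Ba,BS}). If $\Omega=\Hyp$, the group is of the first kind. Otherwise, a small disk about a point of $\partial\Omega$ gives the underlying Riemann surface an arc of border. Thus the metric is complete exactly when the Riemann surface has no border, and this property is quasiconformally invariant. By the maps of Proposition \ref{FN}(2), $\sigma^\flat$ is complete, so we may assume $\ep\le\ep_0$.

Suppose that a component of $N$ is incomplete. The regions $y\ge1$ lift at distance at least $\log2$ from $\partial\Omega$, so plumbing does not affect a small disk about a point of $\partial\Omega$. Then $P(\Pi\sigma)$ has an arc of border. This is impossible, because the maps of Proposition \ref{FN}(1) make it quasiconformally equivalent to $\sigma$.
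\end{proof}

\end{document}
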